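\documentclass[11pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\newtheorem{thmintro}{Theorem}
\renewcommand{\thethmintro}{\Alph{thmintro}}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\hot}{\mathbin{\widehat{\otimes}}}
\newcommand{\ann}{\operatorname{ann}}

\title{Domination and metabelian homotopy types}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine which rational homotopy theoretic constraints on a cohomology homomorphism persist under non-zero degree maps. A homomorphism into the cohomology of a simply connected closed manifold is induced by a map from some dominating manifold if and only if it lifts to the metabelian quotients of the Quillen models. We deduce that a rationally $(r-1)$-connected $n$-manifold is determined rationally by any dominating manifold, together with the pulled back cohomology ring, if $n\leq 6r-4$, and that this fails in every higher dimension. We also prove a converse to the preservation of formality under domination: every formal Poincar\'e duality cdga is dominated by a Koszul one.
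\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This paper answers three questions about non-zero degree maps and rational homotopy theory:
\begin{itemize}
\item Which homomorphisms of cohomology rings become induced by a map after the source manifold is replaced by one dominating it?
\item If $f\colon Y\to X$ has non-zero degree, do $Y$ and the subring $f^*H^*(X)$ determine the rational homotopy type of $X$?
\item Is there a special class of formal spaces which dominates all formal ones?
\end{itemize}

Taylor \cite{Ta10} proved that a non-trivial triple Massey product stays non-trivial under a non-zero degree map. Milivojevi\'c, Stelzig and Zoller showed that a quadruple product need not \cite{MSZ22}, and that nevertheless a manifold dominated by a formal one is formal \cite{MSZ23}. Some higher order structure therefore survives every domination, and some does not. Our first result says exactly which.

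Coefficients are rational, and manifolds are closed, connected, smooth and oriented. We say that a graded algebra homomorphism $\phi\colon H^*(Z)\to H^*(X)$, with $X$ a manifold, is \emph{realized up to domination} if there are a manifold $Y$ of the same dimension as $X$ and maps
\[
X\xleftarrow{\ f\ }Y\xrightarrow{\ g\ }Z,\qquad \deg f\neq0,\qquad g^*=f^*\circ\phi .
\]
For a Lie algebra $L$ write $L'=[L,L]$ and $L''=[L',L']$. If $L_Z$ is the minimal Quillen model of a simply connected finite complex $Z$, we call the dg Lie algebra $\m_Z=L_Z/L_Z''$ the \emph{metabelian model} of $Z$.

\begin{thmintro}\label{thmA}(Section \ref{sec:realization})
Let $X$ be a simply connected manifold and $Z$ a simply connected finite complex. A homomorphism $\phi\colon H^*(Z)\to H^*(X)$ is realized up to domination if and only if its dual is the linear part of a morphism of dg Lie algebras $\m_X\to\m_Z$.
\end{thmintro}

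Classically, $\phi$ is induced by a map of rationalizations if and only if its dual is the linear part of a morphism $L_X\to L_Z$; see \cite{Ka09} for the version with $C_\infty$-algebras. So passing to dominating manifolds has precisely the effect of dividing by the second derived algebra. The ideal $L''$ begins with the brackets $[[a,b],[c,d]]$, which accounts for the difference between triple and quadruple products.

Call simply connected $n$-manifolds $X$ and $X'$ \emph{commensurable} if some $n$-manifold $Y$ maps to both with non-zero degree, in such a way that $H^*(X)$ and $H^*(X')$ have the same image in $H^*(Y)$. This induces an isomorphism $H^*(X')\cong H^*(X)$. One might expect that nothing beyond triple products has to agree under this isomorphism. In fact Poincar\'e duality recovers one further order.

\begin{thmintro}\label{thmB}(Corollary \ref{cor:comm}, Theorems \ref{thm:torelli} and \ref{thm:example})
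Let $X$ and $X'$ be simply connected $n$-manifolds, and let $r\geq2$.
\begin{enumerate}
\item They are commensurable if and only if $\m_X\cong\m_{X'}$.
\item If they are commensurable, they have minimal $C_\infty$-models with the same operations $m_2$, $m_3$ and $m_4$.
\item If they are commensurable and rationally $(r-1)$-connected, and $n\leq 6r-4$, then the induced isomorphism in cohomology comes from a rational homotopy equivalence.
\item For every $n\geq 6r-3$ there is a non-formal, rationally $(r-1)$-connected $n$-manifold which is commensurable with a connected sum of products of two spheres.
\end{enumerate}
\end{thmintro}

Thus the second question has a positive answer for all simply connected manifolds of dimension at most $8$, and a negative one from dimension $9$ on. For $n\leq 5r-3$, part (3) can be read off from the classification by the Bianchi--Massey tensor, due to Crowley and Nordstr\"om \cite{CN20}. For $n\leq 5r-2$, Nagy and Nordstr\"om \cite{NN21} detect formality by adding their pentagonal tensor; see also \cite{FL23}, \cite{YL26}. Part (4) shows that in dimensions $n\geq 6r-3$ formality cannot be detected by single-valued cohomology operations which are natural under pullback (Corollary \ref{cor:operations}). It also shows that the theorem of \cite{MSZ23} does not localize to the subring $f^*H^*(X)$: this subring may be pulled back from a formal manifold even though $X$ is not formal.

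Our last result turns the theorem of \cite{MSZ23} into a characterization of formality.

\begin{thmintro}\label{thmC}(Section \ref{sec:koszul})
\begin{enumerate}
\item A cohomologically connected cdga with Poincar\'e duality cohomology is formal if and only if it admits a cohomologically injective morphism, in the homotopy category, to a Koszul Poincar\'e duality algebra of the same formal dimension, generated in degree one and with zero differential.
\item A simply connected manifold with vanishing odd Betti numbers is formal if and only if it is dominated by a simply connected manifold which is both formal and coformal. The latter can be chosen with cohomology generated in degree two and satisfying hard Lefschetz.
\end{enumerate}
\end{thmintro}

The hypothesis on Betti numbers in (2) cannot be dropped (Example \ref{ex:odd}). We do not realize the algebras in (1) by manifolds, and we make no claim about Theorems \ref{thmA} and \ref{thmB} for non-simply connected spaces.

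Section \ref{sec:prelim} collects facts about Lie models and the module retraction supplied by duality. We prove Theorem \ref{thmA} in Section \ref{sec:realization}. Section \ref{sec:torelli} contains the positive part of Theorem \ref{thmB}, which rests on a parametrized form of Cartan's homotopy formula, and Section \ref{sec:example} contains the counterexamples. Section \ref{sec:koszul} is independent of these and proves Theorem \ref{thmC}.

\section{Preliminaries}\label{sec:prelim}

We follow \cite{FHT01}. The minimal Quillen model of a simply connected finite complex $Z$ is
\[
L_Z=(\LL(W_Z),\partial),\qquad (W_Z)_k=\widetilde H_{k+1}(Z),\qquad \partial=\partial_2+\partial_3+\cdots .
\]
Here $\partial_k$ maps $W_Z$ to the space $\LL^k$ of brackets of length $k$. The $\partial_k$ are dual to the operations $m_k$ of a minimal $C_\infty$-model, and in particular $\partial_2$ is dual to the cup product. The \emph{linear part} of a morphism $L_X\to L_Z$ or $\m_X\to\m_Z$ is the induced map $W_X\to W_Z$ of abelianizations. A morphism with invertible linear part is an isomorphism.

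Let $\g$ be a dg Lie algebra of finite type, concentrated in positive homological degrees. We write $C_*(\g)$ and $C^*(\g)$ for its Chevalley--Eilenberg chains and cochains, and $\mathcal L$ for Quillen's construction on coalgebras. For a cdga $A$, let $A\hot\g$ be the dg Lie algebra with degree $k$ part $\prod_jA^{k+j}\otimes\g_j$. We use the following standard facts; see \cite[\S\S 21--24]{FHT01}.

\begin{enumerate}
\item[(F1)] The cdga $C^*(L_Z)$ is a Sullivan model of $Z$.
\item[(F2)] Morphisms $C^*(\g)\to A$ correspond naturally to Maurer--Cartan elements of $A\hot\g$, that is, to elements $\tau$ of degree one with $d\tau+\frac12[\tau,\tau]=0$. For $A=C^*(L_X)$ they also correspond to morphisms $\mathcal LC_*(L_X)\to\g$. The counit $\mathcal LC_*(L_X)\to L_X$ is a surjective quasi-isomorphism, and so it has a section.
\item[(F3)] A subalgebra of $\LL(W)$ is free. If $N$ is a dg Lie algebra which is free as a graded Lie algebra, then $\Q\oplus(s(N/N'))^\vee\to C^*(N)$ is a quasi-isomorphism.
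\item[(F4)] One has $(\LL(W_X),\partial_2)=\mathcal L(H_*(X))$, and the unit $H_*(X)\to C_*\mathcal L(H_*(X))$ is a quasi-isomorphism of coalgebras.
\end{enumerate}

We also use Sullivan's realization theorem \cite[Theorem 13.2]{Su77}, in the following form. Suppose the cohomology of a simply connected rational space satisfies Poincar\'e duality in dimension $n\geq5$, with hyperbolic middle pairing if $4\mid n$. Then this space is the rationalization of a simply connected manifold.

The next lemma is known; see \cite{CKV16} and \cite[Section 4]{MSZ23}.

\begin{lem}\label{lem:retraction}
Let $A$ be a connected cdga whose cohomology satisfies Poincar\'e duality in dimension $n$. Let $A\to B$ be a relative Sullivan algebra which is injective on $H^n$. Then there is a morphism of dg-$A$-modules $\varrho\colon B\to A$ with $\varrho(1)=1$.
\end{lem}

\begin{proof}
Choose a chain map $\int\colon B\to\Q[-n]$ which is non-zero on $H^n(A)$. The formula $\beta(b)(a)=\int ba$ defines a morphism of dg-$A$-modules $\beta\colon B\to\operatorname{Hom}(A,\Q[-n])$. By duality, $\beta|_A$ is a quasi-isomorphism. Since $B$ is semifree over $A$, there is a module map $\varrho\colon B\to A$ with $\beta|_A\circ\varrho\simeq\beta$. Then $[\varrho(1)]=[1]$, and hence $\varrho(1)=1$.
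\end{proof}

\section{Realization up to domination}\label{sec:realization}

Fix $X$, $Z$ and $\phi$ as in Theorem \ref{thmA}, and let $n=\dim X$. Put
\[
L=L_Z,\qquad W=W_Z,\qquad N=L',\qquad M=N/N',\qquad A=C^*(L_X).
\]
Regard $W=L/N$ as an abelian Lie algebra with zero differential. Then $R=C^*(W)$ is the free graded commutative algebra on $\widetilde H^*(Z)$, with zero differential, and we have inclusions
\[
R\subseteq C^*(\m_Z)\subseteq C^*(L).
\]
Both larger algebras are relative Sullivan algebras over $R$, as one sees by ordering the generators by bracket length. The composite $L_X\to W_X\to W$ of the projection with the dual of $\phi$ induces a morphism $\rho\colon R\to A$. It sends each generator $h$ to a cocycle representing $\phi(h)$. Set
\[
B=A\otimes_RC^*(L).
\]
Theorem \ref{thmA} is the combination of the following three lemmas.

\begin{lem}\label{lem:geometric}
The homomorphism $\phi$ is realized up to domination if and only if $H^n(A)\to H^n(B)$ is injective. In that case, if $n\geq4$, the manifold $Y$ can be chosen simply connected.
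\end{lem}

\begin{proof}
Suppose $f$ and $g$ are given. They induce morphisms from $A$ and from $C^*(L)$ to $A_{PL}(Y)$. The two resulting morphisms out of $R$ agree on cohomology. Since $R$ is free with zero differential, they are homotopic. By homotopy extension along $R\to C^*(L)$ we may assume they are equal. Thus $A\to A_{PL}(Y)$, which is injective on $H^n$, factors through $B$.

Conversely, choose a homogeneous basis $h_i$ of $\widetilde H^*(Z)$ such that all $h_i$ and $\phi(h_i)$ come from integral classes. These classes define maps
\[
X\longrightarrow K=\prod_iK(\Z,|h_i|)\longleftarrow Z .
\]
Let $E$ be the homotopy pullback. All three spaces are simply connected and of finite type, so $A\to B$ is a model of $E\to X$ \cite[Proposition 15.8]{FHT01}. Hence some class in $H_n(E)$ maps to $[X]$. The map $\pi_2(Z)\to\pi_2(K)$ has finite cokernel, so $\pi_1(E)$ is finite, and our class lifts to the universal cover $\widetilde E$.

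By Thom's theorem \cite{Th54}, a non-zero multiple of the lift is represented by a map from a closed oriented manifold. Some component $Y$ of it has non-zero degree over $X$. If $n\geq 4$, surgery on circles over $\widetilde E$ makes $Y$ simply connected. The projections $f\colon Y\to X$ and $g\colon Y\to Z$ become homotopic in $K$, which gives $g^*h_i=f^*\phi(h_i)$ for all $i$.
\end{proof}

\begin{lem}\label{lem:affine}
The map $H^n(A)\to H^n(B)$ is injective if and only if $\rho$ extends to a cdga morphism $C^*(\m_Z)\to A$.
\end{lem}

\begin{proof}
Assume injectivity, and let $\varrho\colon B\to A$ be as in Lemma \ref{lem:retraction}. The morphism $C^*(L)\to B$ is a Maurer--Cartan element $\tau\in B\hot L$. Write $\tau=\tau_1+\tau_2$ according to $L=W\oplus N$. The component $\tau_1$ corresponds to $\rho$, so it lies in $A\hot W$. Since $[\tau_2,\tau_2]\in B\hot L''$, the Maurer--Cartan equation gives
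\begin{equation}\label{eq:affine}
d\tau_1+\tfrac12[\tau_1,\tau_1]+d\tau_2+[\tau_1,\tau_2]=0\qquad\text{in } B\hot\m_Z .
\end{equation}
The map $\varrho\otimes1$ commutes with $d$ and with $[\tau_1,-]$, and it is the identity on $A\hot\m_Z$. Therefore \eqref{eq:affine} still holds with $(\varrho\otimes1)\tau_2$ in place of $\tau_2$. So $\tau_1+(\varrho\otimes1)\tau_2$ is a Maurer--Cartan element of $A\hot\m_Z$, and by (F2) it defines an extension of $\rho$.

Conversely, an extension of $\rho$ gives a retraction onto $A$ of the cdga
\[
B_1=A\otimes_RC^*(\m_Z)=A\otimes\Lambda (sM)^\vee .
\]
As $M$ is an abelian ideal of $\m_Z$, the subspace $P=A\otimes(\Q\oplus(sM)^\vee)$ is a subcomplex of $B_1$. It contains $A$ and retracts onto it, so $H(A)\to H(P)$ is injective.

It remains to see that $P\to B$ is a quasi-isomorphism. Filter both sides by the degree in $A$; these filtrations are finite in each total degree. The associated graded map is the tensor product of the graded vector space $A$ with $\Q\oplus(sM)^\vee\to C^*(N)$. This is a quasi-isomorphism by (F3), because $N\subseteq\LL(W)$ is free.
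\end{proof}

\begin{lem}\label{lem:lie}
The morphism $\rho$ extends to $C^*(\m_Z)$ if and only if the dual of $\phi$ is the linear part of a morphism $\m_X\to\m_Z$.
\end{lem}

\begin{proof}
Given such a morphism, apply $C^*$ to $L_X\to\m_X\to\m_Z$. Conversely, by (F2) an extension of $\rho$ is a morphism $\mathcal LC_*(L_X)\to\m_Z$ lifting $\mathcal LC_*(L_X)\to L_X\to W$. Precomposing with a section of the counit gives a morphism $L_X\to\m_Z$ lifting $L_X\to W$. It factors through $\m_X$, since $\m_Z''=0$.
\end{proof}

\begin{rem}
The term $[\tau_2,\tau_2]$ is the only part of the Maurer--Cartan equation on which $\varrho$ would have to be multiplicative. This is the general form of the mechanism behind the example in \cite[Section 4]{MSZ22}, where a quadruple product is cancelled by the product of two new cohomology classes. That example is the starting point of the argument above.
\end{rem}

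\begin{cor}\label{cor:comm}
Simply connected $n$-manifolds $X$ and $X'$ are commensurable, with induced isomorphism $\phi\colon H^*(X')\to H^*(X)$, if and only if the dual of $\phi$ is the linear part of an isomorphism $\m_X\to\m_{X'}$.
\end{cor}

\begin{proof}
Apply Theorem \ref{thmA} with $Z=X'$. If $\phi$ is an isomorphism, then $g^*=f^*\phi$ forces $\deg g\neq0$. For the converse, note that the linear part of an isomorphism $\m_X\to\m_{X'}$ commutes with $\partial_2$, and so is dual to an algebra isomorphism.
\end{proof}

\section{Recovering the target of a dominant map}\label{sec:torelli}

By Corollary \ref{cor:comm}, the Quillen differentials of commensurable manifolds can first differ in bracket length four. We show that such a difference can always be removed. The main input is a variant of Cartan's formula in which the acting element is itself a coefficient.

\begin{lem}\label{lem:cartan}
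Let $\g$ be a dg Lie algebra, acting on $\g$ and $\g\otimes\g$ by the adjoint action. Then the map $C_*(\g;\g\otimes\g)\to C_*(\g;\g)$ induced by the bracket is null-homotopic.
\end{lem}

\begin{proof}
First let $\g$ be an ordinary Lie algebra. For $\omega=x_1\wedge\dots\wedge x_p$, write $\omega_i$ and $\omega_{ij}$ for the products with the indicated factors omitted. With right modules, the differential is
\[
d(u\otimes\omega)=\sum_i(-1)^{i+1}ux_i\otimes\omega_i+\sum_{i<j}(-1)^{i+j}u\otimes[x_i,x_j]\wedge\omega_{ij}.
\]
Put $h(a\otimes b\otimes\omega)=a\otimes b\wedge\omega$. Then
\begin{align*}
dh(a\otimes b\otimes\omega)=[a,b]\otimes\omega&+\sum_i(-1)^i\bigl([a,x_i]\otimes b\wedge\omega_i+a\otimes[b,x_i]\wedge\omega_i\bigr)\\
&+\sum_{i<j}(-1)^{i+j}a\otimes[x_i,x_j]\wedge b\wedge\omega_{ij}.
\end{align*}
The two sums add up to $-hd(a\otimes b\otimes\omega)$, so $dh+hd$ is the bracket. This is a multilinear identity built from the bracket and permutations of factors. It therefore holds for Lie algebras in chain complexes as well, with the Koszul sign rule.
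\end{proof}

\begin{prop}\label{prop:key}
Let $X$ be a simply connected manifold, and let $\theta$ be a derivation of $\LL(W_X)$ of degree $-1$ with
\[
\theta(W_X)\subseteq[\LL^2,\LL^2],\qquad [\partial_2,\theta]=0.
\]
Then $\theta=[\partial_2,\sigma]$ for a derivation $\sigma$ of degree $0$ with $\sigma(W_X)\subseteq\LL^3$.
\end{prop}

\begin{proof}
Put $\g=(\LL(W_X),\partial_2)$ and $H=H^*(X)$. Let $\tau\in\widetilde H\otimes W_X$ be the canonical Maurer--Cartan element of $H\otimes\g$. For a dg-$\g$-module $U$, let $\mathcal C(U)$ be $H\otimes U$ with the differential $D=1\otimes\partial_U+\tau\cdot(-)$.

\emph{Step 1: the bracket $\mathcal C(\g\otimes\g)\to\mathcal C(\g)$ is zero on cohomology.} Poincar\'e duality identifies the $H$-module $H$ with a shift of $H_*(X)$. Hence it identifies $\mathcal C(U)$ with a shift of the twisted tensor product $H_*(X)\otimes_\tau U$. The unit in (F4) gives a natural map from the latter to $C_*(\g;U)$. For $U=\g$ and $U=\g\otimes\g$ this map is a quasi-isomorphism, as one sees by filtering $U$ by bracket length. Now apply Lemma \ref{lem:cartan}.

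\emph{Step 2: derivations as elements of $\mathcal C(\g)$.} The assignment $\eta\mapsto\eta\tau:=(1\otimes\eta)\tau$ is a bijection from the derivations of $\g$ onto $\widetilde H\otimes\g$. Applying $\eta$ to the equation $\partial_2\tau+\frac12[\tau,\tau]=0$ yields
\begin{equation}\label{eq:der}
D(\eta\tau)=[\partial_2,\eta]\tau .
\end{equation}
In particular $\theta\tau$ is a cocycle of degree two.

\emph{Step 3: $\theta\tau$ is exact.} The ideal $N=\g'$ is a free Lie algebra, so $H_2(N)=0$ for the underlying graded Lie algebra. Thus the kernel of the bracket $\Lambda^2N\to N$ is the image of $\Lambda^3N$, where exterior powers are taken in the graded sense. Elements of $\Lambda^3N$ have length at least six. So the bracket is injective on $\Lambda^2N$ in lengths four and five.

Regard $\Lambda^2N$ as the dg submodule of antisymmetric tensors in $N\otimes N\subseteq\g\otimes\g$. By hypothesis, $\theta\tau$ is the bracket of an element $c\in H\otimes\Lambda^2N$ of length four. The element $Dc$ has length five, and its bracket is $D(\theta\tau)=0$. Hence $Dc=0$, and Step 1 shows that $\theta\tau=D\xi$ for some $\xi$ of degree one.

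Since $D$ raises length by exactly one, we may take $\xi\in H\otimes\LL^3$. The summand $H^0\otimes\g$ lies in negative degrees, so $\xi\in\widetilde H\otimes\LL^3$. Thus $\xi=\sigma\tau$ for a derivation $\sigma$ as in the statement, and \eqref{eq:der} gives $\theta=[\partial_2,\sigma]$.
\end{proof}

\begin{thm}\label{thm:torelli}
Let $X$ and $X'$ be commensurable $n$-manifolds, with induced isomorphism $\phi$. There is an isomorphism of graded Lie algebras $\LL(W_X)\to\LL(W_{X'})$, with linear part dual to $\phi$, under which the two differentials agree modulo $\LL^{\geq5}$ on generators. If $H^i(X)=0$ for $0<i<r$ and $n\leq6r-4$, it can be chosen to be an isomorphism of dg Lie algebras.
\end{thm}

\begin{proof}
Lift the isomorphism of Corollary \ref{cor:comm} to a morphism of the free graded Lie algebras. The lift is an isomorphism, and we use it to identify them. We then have two differentials $\partial$ and $\partial'$ on $\LL(W_X)$, whose difference $\delta=\partial'-\partial$ takes values in $\LL(W_X)''$.

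In particular $\partial_k=\partial'_k$ for $k\leq3$, and $\theta=\partial_4'-\partial_4$ sends generators to $[\LL^2,\LL^2]$. The length five part of the equation $[\partial,\delta]+\delta^2=0$ on generators is $[\partial_2,\theta]=0$. Let $\sigma$ be as in Proposition \ref{prop:key}. On generators we have
\[
e^{-\sigma}\partial e^{\sigma}\equiv\partial+[\partial_2,\sigma]\equiv\partial'\pmod{\LL^{\geq5}} .
\]
Replacing $\partial$ by $e^{-\sigma}\partial e^\sigma$ proves the first claim.

Now assume the bound on $n$. Write $W_X=V\oplus\Q\mu$, where $\mu$ is the top generator and $V$ lies in degrees $r-1,\dots,n-r-1$. For $v\in V$ we have
\[
|\partial v|\leq n-r-2\leq5r-6<5(r-1).
\]
So $\LL^{\geq5}$ vanishes in the degree of $\partial v$, and $\partial=\partial'$ on $V$.

It remains to adjust the top generator, which we do in the manner of Stasheff \cite{St83}. Suppose that $\partial'\mu-\partial\mu$ has leading term $z\in\LL^k(V)$, where $k\geq5$. Write $\partial_2\mu=\frac12\sum c_{ij}[v_i,v_j]$ with $(c_{ij})$ graded antisymmetric. This matrix is invertible by Poincar\'e duality. A derivation $\sigma$ of degree zero satisfies $\sigma\partial_2\mu=\sum c_{ij}[v_i,\sigma v_j]$, and $\LL^k(V)=[V,\LL^{k-1}(V)]$. Hence we can choose $\sigma$ with
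\[
\sigma\mu=0,\qquad\sigma(V)\subseteq\LL^{k-1}(V),\qquad\sigma\partial_2\mu=-z.
\]
Replacing $\partial$ by $e^{-\sigma}\partial e^\sigma$ adds $z$, and terms of greater length, to $\partial\mu$. On $V$ it changes $\partial$ only by terms of length at least $k$, and these vanish for degree reasons. After finitely many such steps, $\partial=\partial'$.
\end{proof}

This proves parts (2) and (3) of Theorem \ref{thmB}.

\section{A non-formal manifold commensurable with its formal model}\label{sec:example}

Step 3 in the proof of Proposition \ref{prop:key} stops working as soon as the Jacobi identity in $L'$ comes into play. That identity is also the source of our examples.

\begin{thm}\label{thm:example}
Let $r\geq2$ and $n\geq6r-3$. Put $d_1=\dots=d_5=r$ and $d_6=n+3-5r$. Then
\[
X_0=\mathop{\#}_{i=1}^6\,\bigl(S^{d_i}\times S^{n-d_i}\bigr)
\]
is commensurable with a non-formal simply connected $n$-manifold $X$. Both manifolds are rationally $(r-1)$-connected.
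\end{thm}

\begin{proof}
All the numbers $d_i$ and $n-d_i$ are at least $r$. The minimal Quillen model of $X_0$ is $\LL(V\oplus\Q\mu)$, where $V$ has a basis $v_i,v_i^*$ of degrees $d_i-1$ and $n-d_i-1$. Its differential is given by
\[
\partial^0V=0,\qquad\partial^0\mu=\sum_i[v_i,v_i^*].
\]
Put $a=[v_1,v_2]$, $b=[v_3,v_4]$ and $c=[v_5,v_6]$. The Jacobi identity for these elements has the form
\[
\pm[a,[b,c]]\pm[b,[c,a]]\pm[c,[a,b]]=0 .
\]
In each term, expand the first entry by the rule $[[x,y],t]=[x,[y,t]]-(-1)^{|x||y|}[y,[x,t]]$. We obtain an identity $\sum_i[v_i,s_i]=0$, where
\[
\begin{array}{lll}
s_1=\pm[v_2,[b,c]], & s_3=\pm[v_4,[c,a]], & s_5=\pm[v_6,[a,b]],\\[2pt]
s_2=\pm[v_1,[b,c]], & s_4=\pm[v_3,[c,a]], & s_6=\pm[v_5,[a,b]].
\end{array}
\]
The $s_i$ are non-zero and lie in $\LL(V)''$. Since $\sum d_i=n+3$, we have $|s_i|=n-d_i-2=|v_i^*|-1$. Define a derivation of degree $-1$ by
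\[
\partial v_i=0,\qquad\partial v_i^*=(-1)^{|v_i|}s_i,\qquad\partial\mu=\sum_i[v_i,v_i^*].
\]
Then $\partial^2v_i^*=0$ and $\partial^2\mu=\sum_i[v_i,s_i]=0$. The quadratic part of $\partial$ is $\partial^0$, so this dg Lie algebra models a simply connected rational space with the cohomology ring of $X_0$. By Sullivan's realization theorem it is the minimal Quillen model of a simply connected manifold $X$.

By construction $\m_X=\m_{X_0}$, so $X$ and $X_0$ are commensurable by Corollary \ref{cor:comm}. If $X$ were formal, its minimal Quillen model would be isomorphic to that of $X_0$. Any such isomorphism preserves $\LL(V)$, which is the subalgebra generated in degrees less than $n-1$. But $\partial^0$ vanishes on $\LL(V)$ and $\partial$ does not.
\end{proof}

\begin{cor}\label{cor:operations}
Let $T$ assign a cohomology class to every tuple of cohomology classes, of prescribed degrees and satisfying prescribed polynomial relations, naturally with respect to continuous maps. Then $T$ takes the same values on the non-formal manifold $X$ as on the formal manifold $X_0$, under a ring isomorphism which does not depend on $T$.
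\end{cor}

\begin{proof}
Both cohomology rings inject into the cohomology of a common dominating manifold $Y$, with the same image. By naturality, both sets of values can be computed in $Y$.
\end{proof}

\begin{rem}
A commensurability class can contain infinitely many rational homotopy types. Let $n=6r-3$, and use $k$ summands $S^r\times S^{n-r}$ in place of six. The construction gives one map $v_i^*\mapsto\pm s_i$ for each six-element subset of the indices, and these maps are linearly independent. Any rational linear combination of them can be used as $\partial_5$. Isomorphic models have components $\partial_5$ in the same orbit of $\mathrm{GL}_k\times\mathrm{GL}_k$. So infinitely many types occur once $\binom k6>2k^2$.
\end{rem}

\section{Domination by Koszul algebras}\label{sec:koszul}

A connected graded algebra is \emph{Koszul} if $\Q$ has a linear free resolution over it. A module generated in one degree is called \emph{linear} if it has a linear free resolution. We need three standard facts.

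\begin{enumerate}
\item[(K1)] The square-zero extension of a commutative Koszul algebra by a linear module generated in degree one is Koszul. This follows from Gulliksen's formula for the Poincar\'e series \cite{Gu72}.
\item[(K2)] A connected graded algebra is Koszul if the associated graded algebra of a multiplicative filtration, finite in each degree, is Koszul \cite[Chapter 4]{PP05}.
\item[(K3)] The Segre product $P\circ Q=\bigoplus_kP_k\otimes Q_k$ of two Koszul algebras is Koszul \cite{BF85}.
\end{enumerate}

Square-zero extensions by dualizing modules, as in the Poincar\'e dualization of \cite{MSZ22}, are a known source of quadratic and Koszul Gorenstein algebras \cite{MSS19}, \cite{DV21}. The algebras below are filtered deformations of a different square-zero extension. In the next proposition, algebras are commutative in the ungraded sense.

\begin{prop}\label{prop:koszul}
Let $G$ be a connected graded Artinian Gorenstein $\Q$-algebra of socle degree $n\geq2$. Then $G$ is a graded subalgebra of a Koszul Gorenstein algebra $B$ of socle degree $n$. Moreover, $B$ can be chosen to satisfy hard Lefschetz and, for even $n$, to have hyperbolic middle pairing.
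\end{prop}

\begin{proof}
\emph{Step 1: a Bott tower.} Put $x_0=0$ and
\[
E_i=\Q[x_1,\dots,x_i]\big/\bigl(x_j(x_j-x_{j-1}):1\leq j\leq i\bigr),\qquad E=E_n,\qquad x=x_n,
\]
with generators of degree one. The algebra $E_i$ is free over $E_{i-1}$ with basis $1,x_i$. It is Gorenstein, with socle spanned by $x_i^i=x_1\cdots x_i$. Normalize $\int\colon E\to\Q$ by $\int x^n=1$.

In $E_i$, each of $x_i$ and $x_i-x_{i-1}$ generates the annihilator of the other. Hence $E_i/(x_i-x_{i-1})\cong E_{i-1}$ is a linear $E_i$-module. By change of rings, every linear $E_{i-1}$-module is a linear $E_i$-module. So $E_0=\Q$ and $E_{n-2}$ are linear over $E$, and in particular $E$ is Koszul.

Let $I=(x)=E_{n-1}x$, and let $I_0=I\cap\ann(I)$. For $e\in E_{n-1}$ we have $ex\cdot x=ex_{n-1}x$. Therefore
\[
J:=I/I_0\cong\bigl(E_{n-1}/\ann(x_{n-1})\bigr)\,x\cong E_{n-2}\,x .
\]
This is a linear $E$-module, generated in degree one and vanishing in degree $n$. The orthogonal complement of $I$ under $(u,v)\mapsto\int uv$ is $\ann(I)$, so this form induces a non-degenerate form on $J$.

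\emph{Step 2: the algebra $B$.} Let $\lambda_G\colon G\to\Q$ be the projection onto the socle. Consider the ungraded algebra $S=G\times G\times\Q$ with the functional
\[
\lambda(a,b,t)=\lambda_G(a)-\lambda_G(b)+t .
\]
The form $\lambda(uv)$ is non-degenerate on $S$. As $\lambda(1)=1$, it is also non-degenerate on $\n=\ker\lambda$. Place $S$ in degree zero. Then $E+S\otimes I$ is a connected graded subalgebra of $S\otimes E$. It contains $\n\otimes I_0$ as an ideal, because $I\cdot I_0=0$. Define
\[
B=(E+S\otimes I)/(\n\otimes I_0)=E\oplus(\n\otimes J).
\]
The functional $\lambda\otimes\int$ descends to $B$. For the resulting pairing the two summands are orthogonal, and each is non-degenerate. So $B$ is Gorenstein of socle degree $n$.

Filter $B$ by $F_0=E$ and $F_k=B$ for $k\geq1$. The associated graded algebra is the square-zero extension of $E$ by $\n\otimes J$. By (K1) and (K2), $B$ is Koszul.

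\emph{Step 3: the embedding.} Define $\iota\colon G\to B$ by $\iota(1)=1$ and
\[
\iota(a)=(a,0,0)\otimes x^k\qquad\text{for }a\in G_k,\ k\geq1 .
\]
This is a homomorphism of graded algebras. On the socle we have $(\lambda\otimes\int)\circ\iota=\lambda_G\neq0$. Every non-zero ideal of $G$ contains the socle, so $\iota$ is injective.

\emph{Step 4: the additional properties.} With degrees doubled, $E_i$ is the cohomology of an iterated projective line bundle, which is a smooth projective variety. So a general linear form in $E$ is a Lefschetz element both for $E$ and for its quotient $E_{n-2}$. As $E$ and $J$ are both centered in degree $n/2$, it is a Lefschetz element for $B$.

Finally, $E_{n-1}\subset E$ and $\{(a,a,0)\}\subset\n$ are isotropic subspaces of half the dimension. For even $n$ they give such a subspace of $B_{n/2}$, so the middle pairing is hyperbolic.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmC}]
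Both ``if'' statements follow from \cite[Theorems A and B]{MSZ23}: formality descends along a non-zero degree map of manifolds, and along a morphism admitting a bimodule homotopy retract. For (1), such a retract is given by Lemma \ref{lem:retraction}.

For the converse in (1), it suffices to embed a graded commutative Poincar\'e duality algebra $H$ of dimension $n$ into a Koszul one of dimension $n$. If $n\leq1$, then $H$ is already Koszul. Otherwise let $\Lambda$ be the exterior algebra on generators $\xi_1,\dots,\xi_n$ of degree one. We multiply in Segre products factorwise, without signs. Then $-\circ\Lambda$ exchanges commutative and graded commutative algebras, and it preserves Poincar\'e duality in dimension $n$.

The element $e=\sum\xi_i\otimes\xi_i$ of $\Lambda\circ\Lambda$ satisfies $e^n\neq0$. So $a\mapsto a\otimes e^{|a|}$ embeds $H$ in $(H\circ\Lambda)\circ\Lambda$. Applying Proposition \ref{prop:koszul} to $G=H\circ\Lambda$, we obtain
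\[
H\hookrightarrow G\circ\Lambda\hookrightarrow B\circ\Lambda .
\]
The last algebra is Koszul by (K3).

For the converse in (2), let $X$ be formal of dimension $2n$. If $n=1$, take $Y=X=S^2$. Otherwise apply Proposition \ref{prop:koszul} to $G_k=H^{2k}(X)$, and double the degrees in $B$. There is a formal simply connected manifold $Y$ with cohomology $B$. For $n\geq3$ this is Sullivan's realization theorem, and for $n=2$ we can take a connected sum of copies of $S^2\times S^2$. A formal simply connected space with Koszul cohomology is coformal \cite{Be14}.

Since $X$ and $Y$ are formal, $\iota$ is induced by a map $Y\to X_\Q$. Any map from a finite complex to the rationalization of a formal simply connected finite complex $X$ lifts to $X$ after composition with a suitable self-equivalence of $X_\Q$ \cite{BMSS98}, \cite{Ma22}. The lift $Y\to X$ is injective on cohomology, so it has non-zero degree.
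\end{proof}

\begin{ex}\label{ex:odd}
The formal manifold $X=\mathbb{CP}^3\#(S^3\times S^3)$ is not dominated by any simply connected manifold $Y$ which is formal and coformal. Indeed, by \cite{Be14} the algebra $H^*(Y)$ carries an additional weight grading for which it is generated in weight one. Classes of degree two and three are indecomposable, so they have weight one. In $H^*(X)$ there is a relation $x^3=yy'\neq0$ with $|x|=2$ and $|y|=|y'|=3$. In $H^*(Y)$ its two sides would have weights three and two, so both would vanish.
\end{ex}

\end{document}
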